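\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Open}{\operatorname{Open}}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\rr}{\boldsymbol\rho}
\setlist[enumerate]{leftmargin=2.4em}

\title{Locks and the first-order theory of the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

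\begin{document}
\begin{abstract}
A real is \emph{light} if the complexity of its first $n$ bits exceeds $K(n)$ by only $o(\log\log n)$. Below a light
real, comparing complexities amounts to computing one prefix from another, and we use this to code structures into
the $K$-degrees. We prove that the first-order theory of the $K$-degrees is computably isomorphic to true
second-order arithmetic, and that already its $\forall\exists\forall$ fragment is undecidable. This settles the
decision problem left open by Wang, who showed that the existential theory with incompatibility is decidable. Along
the way we show that every countable relation on the degrees of suitably diluted reals is definable with parameters,
by a formula that depends only on the arity. The lower bounds hold below every random degree, and both main theorems
hold for the $C$-degrees and the $rK$-degrees as well.
\end{abstract}
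\maketitle

\section{Introduction}\label{sec:intro}

Following Downey, Hirschfeldt and LaForte \cite{DHL04}, write $x\le_Ky$ for reals $x,y\in2^\w$ if
$K(x\rest n)\le K(y\rest n)+O(1)$, with $K$ prefix-free complexity. Plain complexity $C$ gives $\le_C$ in the same
way, and $x\le_{rK}y$ means $K(x\rest n\mid y\rest n)=O(1)$. The degree structures are $\D_K$, $\D_C$ and $\D_{rK}$.
It is known that $\D_K$ has minimal pairs \cite{CM}, contains every countable distributive lattice \cite{MS}, and has
no maximal element \cite{Liu}. But it lacks the features on which coding in degree theory usually rests. Two degrees
may have no upper bound \cite{MY} or no meet \cite{MS}, lower cones may be uncountable \cite{BV}, and it is not known
whether there is a minimal degree \cite{Bar,BL}.

Wang \cite[Corollary~9.3]{W} proved that the existential theory of $\D_K$ is decidable, even with a symbol for
incompatibility, the relation of having no common upper bound. Problem (S1) of \cite{W} asks whether the full theory
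is decidable, and whether it is as complicated as second-order arithmetic, as the theory of the Turing degrees is by
Simpson's theorem \cite{Simp}. Three routes to undecidability are proposed in \cite{W}; each stops at a statement
about all degrees in some definable set. The closest undecidability theorem known to us concerns a different
structure, the Solovay degrees of c.e.\ reals \cite{DHL07}. This paper answers both parts of (S1).

\smallskip
\noindent\textbf{Results.} Items (1)--(5) hold for each of $\D_K$, $\D_C$ and $\D_{rK}$. Items (3) and (5) are the
main theorems.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Light reals} (Sections~\ref{sec:light}--\ref{sec:codes}). If $y$ is light, then $x\le y$ holds
essentially when prefixes of $x$ can be computed, with bounded advice, from descriptions of prefixes of $y$
(Theorem~\ref{thm:rigid}).
\item \emph{Locks} (Sections~\ref{sec:locks}--\ref{sec:indep}). A fixed formula with three parameters separates
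countable sets of degrees under a mild hypothesis (Theorem~\ref{thm:lock}). So one existential formula defines
arbitrary unions of the lower cones of finite sets of independent degrees (Theorem~\ref{thm:down}).
\item \emph{Three quantifiers} (Section~\ref{sec:three}). The $\forall\exists\forall$-theory, in the language of the
order alone, is undecidable (Theorem~\ref{thm:three}).
\item \emph{Countable relations} (Section~\ref{sec:rel}). Every countable relation on the degrees that we call sparse
is definable with parameters, uniformly for each arity (Theorem~\ref{thm:rel}).
\item \emph{Second-order arithmetic} (Section~\ref{sec:arith}). The first-order theory is computably isomorphic to
true second-order arithmetic (Theorem~\ref{thm:main}).
\item \emph{Lower cones} (Section~\ref{sec:arith}). The lower bounds in (3) and (5) hold in the $K$-degrees below any
Martin-L\"of random real (Corollary~\ref{cor:cone}).
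\end{enumerate}

We do not decide the two-quantifier theory; see Section~\ref{sec:open}. Three ideas are borrowed. That a length can
announce a prefix is taken from \cite{MY} and \cite[Section~10]{W}. The locks are an adaptation of Kumabe--Slaman
forcing \cite{ShS}. The plan of defining an antichain, using it to index relations, and then quantifying over subsets
of a coded model is that of Slaman and Woodin \cite{SW} for the Turing degrees. Apart from textbook facts, the proofs
quote only a classical theorem of Kalm\'ar and Sur\'anyi, stated in Section~\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

Fix a universal prefix-free machine $U$, and let $\tau^*$ be the first shortest $U$-program for $\tau$. Numbers and
tuples are coded by strings, and logarithms are binary. Symmetry of information \cite[Ch.~3]{DH} states that
\begin{equation}\label{eq:soi}
 K(\sigma,\tau)=K(\tau)+K(\sigma\mid\tau^*)\pm O(1).
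\end{equation}

From now on $\le$, between reals, is any one of $\le_K$, $\le_C$, $\le_{rK}$, and $\D$ is its degree structure. We use
the same letter for a real and its degree. The least degree is that of $0^\w$, and all others are \emph{nonzero}. Put
\[
 d(\sigma\mid\tau)=\begin{cases}K(\sigma\mid\tau^*)&\text{in the case of }\le_K,\\
 K(\sigma\mid\tau)&\text{in the cases of }\le_C\text{ and }\le_{rK}.\end{cases}
\]
For sequences of strings $(\sigma_s)$ and $(\tau_s)$, write $\sigma_s\lhd\tau_s$ if
$\sup_sd(\sigma_s\mid\tau_s)<\infty$. This is a statement about the whole sequences, and finitely many terms do not
affect it.

\begin{lemma}\label{lem:d}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $d$ is arithmetical. For all $\tau$ and $e$, fewer than $2^{e+1}$ strings $\sigma$ have
$d(\sigma\mid\tau)\le e$.
\item If one algorithm computes $\sigma_s$ from $\tau_s$ and boundedly many further bits, for all large $s$, then
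$\sigma_s\lhd\tau_s$.
\item The relation $\lhd$ is transitive. If $\sigma_s\lhd\tau_s$ and $\sigma'_s\lhd\tau_s$, then
$(\sigma_s,\sigma'_s)\lhd\tau_s$.
\item If $\sigma_s\lhd\tau_s$, then $K(\sigma_s)\le K(\tau_s)+O(1)$. If $x\rest n\lhd y\rest n$, then $x\le y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything follows by counting or concatenating programs, except for transitivity in the case of $\le_K$. For this,
\eqref{eq:soi} gives
\[
 K(\sigma,\rho)\le K(\tau)+K(\sigma\mid\tau^*)+K(\rho\mid\tau^*)+O(1)=K(\sigma\mid\tau^*)+K(\tau,\rho)+O(1).
\]
Subtracting $K(\rho)$, we get $K(\sigma\mid\rho^*)\le K(\sigma\mid\tau^*)+K(\tau\mid\rho^*)+O(1)$.
\end{proof}

We use parts (b) and (c) without further mention. The next lemma is a form of the majority vote argument of
\cite{LMSS}.

\begin{lemma}[Random advice]\label{lem:advice}
Let $\ell$ be a computable function from strings to numbers, $e\in\w$, and $\varepsilon>0$ rational. There is $e'$
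such that for all $\sigma,\tau$: if $d(\sigma\mid(\tau,\rho))\le e$ for at least $\varepsilon2^{\ell(\tau)}$ strings
$\rho$ of length $\ell(\tau)$, then $d(\sigma\mid\tau)\le e'$.
\end{lemma}
\begin{proof}
For $\le_C$ and $\le_{rK}$, the strings $\sigma$ that satisfy the hypothesis form a set that is c.e.\ uniformly in
$\tau$ and has fewer than $2^{e+1}/\varepsilon$ elements. For $\le_K$, Kraft's inequality shows that one of the
strings $\rho$ in the hypothesis has $K(\rho\mid(\sigma,\tau)^*)\ge\ell(\tau)+\log\varepsilon$. By \eqref{eq:soi},
\[
 K(\sigma,\tau)+\ell(\tau)+\log\varepsilon\le K(\sigma,\tau,\rho)+O(1)\le K(\tau,\rho)+e+O(1)\le K(\tau)+\ell(\tau)+e+O(1).
\]
So $K(\sigma\mid\tau^*)\le e-\log\varepsilon+O(1)$.
\end{proof}

\begin{lemma}[Bounded lists]\label{lem:lists}
Let $(\Lambda_s)$ be a sequence, arithmetical in a real $y$, such that $\Lambda_s$ is a set of at most $m$ strings of
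length $s$. Let $x^0,\dots,x^k$ be reals, and suppose that for every large $s$ there is $j\le k$ with
$x^j\rest s\in\Lambda_s$. Then some $x^j$ is arithmetical in $y$.
\end{lemma}
\begin{proof}
For large $s$, list $\Lambda_s$ in order as an $m$-tuple, repeating the last entry if necessary. Extend the entries
by zeros and interleave them to get a real $t_s$. The leftmost cluster point $t$ of $(t_s)$ is arithmetical in $y$,
since $t\rest n$ is the least string of length $n$ that is a prefix of infinitely many $t_s$. Take a subsequence
converging to $t$. On a further subsequence, $x^j\rest s$ is the $i$-th entry of the tuple for fixed $j$ and $i$.
Then $x^j$ is the $i$-th of the $m$ reals interleaved in $t$.
\end{proof}

\section{Light reals}\label{sec:light}

Let $N_s=2^{2^{4^s}}$, and abbreviate $x\rest N_s$ to $x[s]$.

\begin{definition}
A real $y$ is \emph{light} if $K(y[s])=o(4^s)$. It is \emph{steady} if it is light and $y[s+1]\lhd y[s]$.
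\end{definition}

We have $\log\log N_s=4^s$ and $K(N_s)=O(\log s)$, and $K(y\rest n)\le K(n)+K(y[s+1])+O(1)$ for $N_s\le n<N_{s+1}$.
Hence $y$ is light iff
\begin{equation}\label{eq:light}
 K(y\rest n)\le K(n)+o(\log\log n).
\end{equation}
The real $0^\w$ is steady.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $x,y$ be reals.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x[s+1]\lhd y[s]$, then $x\le y$.
\item If $y$ is light and $x\le y$, then $x[s]\lhd y[s+1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For $n\ge N_0$ let $s$ be such that $N_s\le n<N_{s+1}$. Both $n$ and $y[s]$ are computable from $y\rest n$. So, as
sequences indexed by $n$, we have $x\rest n\lhd(x[s+1],n)\lhd y\rest n$. Apply Lemma~\ref{lem:d}(d).

(b) For $\le_{rK}$ this is immediate. In the other cases let $s$ be so large that $K(y[s+1])<4^s$. For a string $\pi$
let $\bar\pi$ be the integer with binary expansion $1\pi$. If $|\pi|<4^s$, then $0<\bar\pi<2^{4^s}$.

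\emph{The case of $\le_K$.} Put $\pi=y[s+1]^*$ and $n=N_s+\bar\pi$, so that $N_s<n<N_{s+1}$. From $\pi$ one computes
$y[s+1]$, then $s$, $n$ and $y\rest n$. So $K(y\rest n)\le|\pi|+O(1)$. From $x\rest n$ one computes $n$, then $s$,
$\pi$, $y[s+1]$ and $x[s]$. Therefore
\[
 K(x[s],y[s+1])\le K(x\rest n)+O(1)\le K(y\rest n)+O(1)\le K(y[s+1])+O(1),
\]
and \eqref{eq:soi} gives $K(x[s]\mid y[s+1]^*)=O(1)$.

\emph{The case of $\le_C$.} Let $\pi$ be the first $U$-program of length less than $4^s$ that is found to output
$y[s+1]$, and put $m=2^{4^s}+\bar\pi$. Then $m$ and $y[s+1]$ are computable from each other, and
$N_s<2^m<2^{m+1}\le N_{s+1}$. Every $n\in[2^m,2^{m+1})$ computes $m$ and hence $y\rest n$. So there is $c$,
independent of $s$, with $C(x\rest n)\le m+c$ for all these $n$.

Let $T$ be the set of strings of length $N_s$ that have, for every $n\in[2^m,2^{m+1})$, an extension of length $n$
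and plain complexity at most $m+c$. Then $x[s]\in T$. Fewer than $2^{m+c+1}$ strings have plain complexity at most
$m+c$, so $|T|<2^{c+1}$. As $T$ is c.e.\ uniformly in $y[s+1]$, we get $K(x[s]\mid y[s+1])=O(1)$.
\end{proof}

\begin{corollary}\label{cor:count}
If $y$ is light and $x\le y$, then $x$ is light and arithmetical in $y$. In particular, only countably many reals lie
below $y$.
\end{corollary}
\begin{proof}
Choose $e$ with $d(x[s]\mid y[s+1])\le e$ for all $s$. By Lemma~\ref{lem:d}(d), $x$ is light. Now apply
Lemma~\ref{lem:lists}, with $k=0$, to the sets $\Lambda_s=\{\sigma\rest s:|\sigma|=N_s,\ d(\sigma\mid y[s+1])\le e\}$.
\end{proof}

\begin{remark}
For $\le_K$, Theorem~\ref{thm:rigid} is a variant of \cite[Propositions~10.2 and~10.4]{W}. There the upper real has
long runs of zeros. Here it may be any light real, which is needed because it will be the value of a quantified
variable. The countability of these cones in $\D_K$ also follows from the work of Barmpalias and Vlek \cite{BV}. The
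counting for $\le_C$ goes back to Chaitin \cite{Ch}; compare the use of sparse sets in \cite{MS}.
\end{remark}

\section{Codes}\label{sec:codes}

A \emph{message} is a sequence $v=(v_s)_{s\ge1}$ of strings, its \emph{blocks}, with $|v_s|=o(4^s)$. Its \emph{code}
is the real $x$ that vanishes below $N_0$ and on $[N_{s-1},N_s)$ consists of $v_s1$ followed by zeros. A block that
does not fit is cut off, which happens for only finitely many $s$. Thus $x[s]$ is computable from $(v_1,\dots,v_s)$.
The converse holds with the cut blocks hard-wired. Every code is light, since $\sum_{r\le s}(2|v_r|+2)=o(4^s)$.

A code is always given together with its message. If $x$ and $y$ are the codes of $u$ and $v$, let $x\sqcup y$ be the
code whose $s$-th block is $1^{|u_{s+1}|}0\,u_{s+1}v_{s+1}$.

\begin{lemma}\label{lem:upper}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x,y$ are codes, then $x\sqcup y$ is a light upper bound of $x$ and $y$, and a fixed algorithm computes
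$(x\sqcup y)[s]$ from the first $s+1$ blocks of $x$ and $y$.
\item Every countable set of light reals has a light upper bound.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With finitely many blocks hard-wired, $(x\sqcup y)[s]$ computes $x[s+1]$ and $y[s+1]$. Apply
Theorem~\ref{thm:rigid}(a). The other assertions are clear from the definition.

(b) Let $y^0,y^1,\dots$ be light. Let $J(s)$ be the largest $J\le s$ with $J\sum_{j<J}K(y^j[s+1])\le4^s$. Then
$J(s)\to\infty$. So concatenating the programs $y^j[s+1]^*$ for $j<J(s)$ gives the $s$-th block of a message; let $p$
be its code. For each $j$ and all large $s$, the string $y^j[s+1]$ is computable from $p[s]$. Hence $y^j\le p$.
\end{proof}

An \emph{array} is a sequence $\bb=(b_i)_{i\in\w}$ of reals, its \emph{rows}. Write $\bb\rest s$ for the string
$(b_0\rest s)\cdots(b_{s-1}\rest s)$ of length $s^2$. For finite $F\subseteq\w$, let $\bb_F$ be $\bb$ with the rows
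outside $F$ replaced by $0^\w$.

\begin{definition}
For a real $b$ and an array $\bb$, let $S(b)$ and $S(\bb)$ be the codes whose $s$-th blocks are $b\rest s$ and
$\bb\rest s$, respectively. A degree is \emph{sparse} if it contains $S(b)$ for some real $b$.
\end{definition}

So $S(b)[s]$ and $b\rest s$ are computable from each other, and so are $S(\bb)[s]$ and $\bb\rest s$. Part (c) of the
next lemma is the dilution argument of \cite[Proposition~13.3]{W}.

\begin{lemma}\label{lem:sparse}
Let $b$ be a real, $\bb$ an array and $F$ a finite set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S(b)$ and $S(\bb_F)$ are steady.
\item $S(b_i)\le S(\bb_F)\le S(\bb)$ for $i\in F$, and $S(b_i)$ has the same degree as $S(\bb_{\{i\}})$.
\item $S(b)\le b$. If $b$ has nonzero degree, then so does $S(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For large $s$, passing from $s$ to $s+1$ adds one bit of information in the first case and $|F|$ bits in the
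second.

(b) In each inequality $x\le y$ to be shown, $x$ is steady and $x[s]$ is computable from $y[s]$ for large $s$. So
$x[s+1]\lhd y[s]$, and Theorem~\ref{thm:rigid}(a) applies.

(c) $S(b)[s+1]$ is computable from $b[s]$, so $S(b)\le b$. If $S(b)\le0^\w$, then Theorem~\ref{thm:rigid}(b) gives
$b\rest s\lhd S(b)[s]\lhd0^{N_{s+1}}\lhd0^s$. So $b\le0^\w$ by Lemma~\ref{lem:d}(d).
\end{proof}

\section{Locks}\label{sec:locks}

Let $\Open(x;p,g,w)$ be the universal formula
\[
 \forall z\,\bigl(z\le p\wedge x\le z\wedge g\le z\ \to\ w\le z\bigr).
\]
Think of $g$ as a lock, $x$ as a key, and $w$ as what is locked away. The formula replaces ``$w\le x\vee g$'', which
is not available since joins need not exist. When $p$ is light, Theorem~\ref{thm:rigid}(b) applies to every $z$ that
matters.

\begin{theorem}[Separation]\label{thm:lock}
Let $\mathcal X$ be a countable set of reals and $\mathcal Y$ a nonempty countable set of codes. Suppose that no
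member of $\mathcal X$ is arithmetical in a member of $\mathcal Y$. Then there are light reals $p,g,w$ such that
$\Open(x;p,g,w)$ holds for every $x\in\mathcal X$ and fails for every $x$ that lies below a member of $\mathcal Y$.
\end{theorem}
\begin{proof}
By adding a real that is not arithmetical in any member of $\mathcal Y$, we may assume that
$\mathcal X=\{x^0,x^1,\dots\}$ is nonempty. For each $s\ge1$ we choose a \emph{table}
$\gamma_s:\{0,1\}^s\to\{0,1\}^s$ and a \emph{secret} $\kappa_s\in\{0,1\}^s$. A table is written as the list of its
values, a string of length $s2^s=o(4^s)$. Let $g$ be the code with $s$-th block $\gamma_s$. Let $w$ be the code whose
first two blocks are empty and whose $(s+2)$-nd block is $\kappa_s$. We arrange the following.
\begin{enumerate}[label=(\Alph*)]
\item For each $j$ we have $\gamma_s(x^j\rest s)=\kappa_s$ for all large $s$.
\item For each $y\in\mathcal Y$ and $e\in\w$ there is $s$ with $d\bigl(\kappa_s\mid(y\sqcup g)[s+3]\bigr)>e$.
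\end{enumerate}

\emph{Step 1: \textup{(A)} and \textup{(B)} suffice.} By Lemma~\ref{lem:upper}, there is a light upper bound $p$ of
the reals $y\sqcup g$ with $y\in\mathcal Y$.

Let $x\in\mathcal X$, and suppose $x,g\le z\le p$. Then $z$ is light, so $(x[s],g[s])\lhd z[s+1]$ by
Theorem~\ref{thm:rigid}(b). By (A), with finitely many secrets hard-wired, the pair $(x[s],g[s])$ computes
$\kappa_1,\dots,\kappa_s$ and hence $w[s+2]$. So $w[s+2]\lhd z[s+1]$, and $w\le z$ by Theorem~\ref{thm:rigid}(a).

Now let $x\le y\in\mathcal Y$ and put $z=y\sqcup g$. Then $x,g\le z\le p$. If $w\le z$, then
$\kappa_s\lhd w[s+2]\lhd z[s+3]$, contrary to (B). So $\Open(x;p,g,w)$ fails.

\emph{Step 2: the construction.} List the pairs $(y,e)$ in a sequence. At round $k$ we treat the $k$-th pair $(y,e)$,
and the tables and secrets with indices below some $t\ge1$ have been chosen. For $s\ge t$ and a table $\gamma$ on
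$\{0,1\}^s$, consider the continuation in which $\gamma_s=\gamma$ and $\gamma_r$ is constantly $0^r$ for all other $r$
with $t\le r\le s+4$. By Lemma~\ref{lem:upper}(a) this determines $(y\sqcup g)[s+3]$; call that string
$\zeta(s,\gamma)$. Put $M=2^{e+1}$ and
\[
 L(s,\gamma)=\bigl\{\kappa\in\{0,1\}^s:d(\kappa\mid\zeta(s,\gamma))\le e\bigr\}.
\]
By Lemma~\ref{lem:d}(a), $|L(s,\gamma)|<M$, and the function $L$ is arithmetical in $y$.

\emph{Claim.} There are $s\ge t$, a table $\gamma$ and a string $\kappa\notin L(s,\gamma)$ with
$\gamma(x^j\rest s)=\kappa$ for all $j\le k$.

Given the claim, adopt the continuation just described, with $\kappa_s=\kappa$ and $\kappa_r=0^r$ for the other $r$
with $t\le r\le s+4$. This meets (B) for $(y,e)$. Every table chosen in round $k$ satisfies
$\gamma_r(x^j\rest r)=\kappa_r$ for all $j\le k$, so (A) holds in the end.

\emph{Step 3: proof of the claim.} Suppose it fails, and let $s\ge\max\{t,e+1\}$. Call a set $H\subseteq\{0,1\}^s$ with
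$1\le|H|\le k+1$ \emph{essential} if, whenever a table $\gamma$ is constant on $H$, its value on $H$ lies in
$L(s,\gamma)$. By assumption, $\{x^j\rest s:j\le k\}$ is essential.

There are no $M$ pairwise disjoint essential sets. Otherwise, as $2^s\ge M$, one table $\gamma$ could take $M$
different constant values on them, and all these values would lie in $L(s,\gamma)$. Let $\Lambda_s$ be the union of
the first maximal family of pairwise disjoint essential sets, in a fixed effective ordering of finite families. Then
$|\Lambda_s|\le M(k+1)$, and by maximality $\Lambda_s$ meets every essential set. So $x^j\rest s\in\Lambda_s$ for some
$j\le k$.

The definition of $\Lambda_s$ does not mention the reals $x^j$, and the sequence $(\Lambda_s)$ is arithmetical in $y$.
By Lemma~\ref{lem:lists}, some $x^j$ is arithmetical in $y$, a contradiction.
\end{proof}

\begin{remark}
The tables play the part of the generic Turing functional in Kumabe--Slaman forcing, and Step~3 is modelled on the
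analysis of essential tuples in \cite{ShS}. In Step~1 a key opens the lock through its first $s$ bits, so we need no
information about the form of the reals in $\mathcal X$. This is what lets us control every degree in a cone.
\end{remark}

\section{Independent rows}\label{sec:indep}

Arrays carry the uniform measure, in which all entries are independent fair bits.

\begin{lemma}[Absorption]\label{lem:absorb}
If $y$ is steady and $x\not\le y$, then the set of arrays $\rr$ with $x[s]\lhd\bigl(y[s+2],\rr\rest(s+2)\bigr)$ is
null.
\end{lemma}
\begin{proof}
Otherwise there are $e$ and a rational $\varepsilon>0$ such that, for a set of arrays of measure at least
$\varepsilon$, we have $d\bigl(x[s]\mid(y[s+2],\rr\rest(s+2))\bigr)\le e$ for all $s$. The length $(s+2)^2$ of
$\rr\rest(s+2)$ is computable from $y[s+2]$. So Lemma~\ref{lem:advice} gives $x[s]\lhd y[s+2]$. By steadiness
$x[s+1]\lhd y[s+3]\lhd y[s]$, and $x\le y$ by Theorem~\ref{thm:rigid}(a).
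\end{proof}

\begin{definition}
An array $\cc$ is \emph{independent} if the following hold for all finite $F\subseteq\w$ and all $i$.
\begin{enumerate}[label=(I\arabic*)]
\item If $x\le S(\cc)$ and $x$ is arithmetical in $S(\cc_F)$, then $x\le S(\cc_F)$.
\item $S(c_i)$ is nonzero. If $i\notin F$, then $S(c_i)$ and $S(\cc_F)$ have no nonzero common lower bound.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:indep}
Almost every array is independent.
\end{proposition}
\begin{proof}
Fix $F$ and $i$. By Corollary~\ref{cor:count}, the quantifiers in (I1) and (I2) range over reals arithmetical in
$\cc$. So both conditions are Borel, and we may use Fubini's theorem.

(I1) Fix the rows in $F$, put $y=S(\cc_F)$, and take the other rows of $\cc$ from a random array $\rr$. Only countably
many reals $x$ are arithmetical in $y$. For each of them, $x\le S(\cc)$ implies
\[
 x[s]\lhd S(\cc)[s+1]\lhd\bigl(y[s+2],\rr\rest(s+2)\bigr).
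\]
By Lemma~\ref{lem:absorb}, this event is null unless $x\le y$.

(I2) The map $b\mapsto S(b)$ is injective and the least degree is countable, so $S(c_i)$ is almost surely nonzero. Let
$i\notin F$. Fix $c_i$, and take the other rows from a random array $\rr$. Only countably many reals $x$ lie below
$S(c_i)$. For each of them, $x\le S(\cc_F)$ implies $x[s]\lhd\bigl(0^\w[s+2],\rr\rest(s+2)\bigr)$. This event is null
unless $x\le0^\w$.
\end{proof}

For $\bar a=(q,p,g,w)$, let $\delta(x;\bar a)$ be the existential formula $x\le q\wedge\neg\Open(x;p,g,w)$.

\begin{theorem}\label{thm:down}
Let $\cc$ be independent and let $\mathcal F$ be any nonempty family of finite subsets of $\w$. Then there are light
parameters $\bar a$ such that for all $x$,
\[
 \delta(x;\bar a)\iff x\le S(\cc_F)\text{ for some }F\in\mathcal F.
\]
\end{theorem}
\begin{proof}
Put $q=S(\cc)$ and $\mathcal Y=\{S(\cc_F):F\in\mathcal F\}$, so that $q$ bounds $\mathcal Y$. Let $\mathcal X$ be the
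set of reals that lie below $q$ but below no member of $\mathcal Y$. It is countable by Corollary~\ref{cor:count}. By
(I1), none of its members is arithmetical in a member of $\mathcal Y$. Take $p,g,w$ from Theorem~\ref{thm:lock}.
\end{proof}

\begin{remark}
In \cite[Remark~9.4]{W} parameters cut out ideals of a Boolean algebra, and it is noted there that this cannot by
itself give undecidability, because of Rabin's theorem \cite{Rabin}. In Theorem~\ref{thm:down} the family
$\mathcal F$ need not be closed under unions. It can be the edge set of a graph.
\end{remark}

\section{Three quantifiers}\label{sec:three}

Call a set $\I$ of degrees \emph{wide} if it is closed downward and contains every light degree. In particular $\D$ is
wide. The quantifiers in $\delta$, and in the formulas built from it in this section and the next, are bounded by
parameters. So with light parameters these formulas define the same relations in every wide set.

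We use the theorem of Kalm\'ar and Sur\'anyi \cite{KS} (see also \cite{BGG}): \emph{satisfiability is undecidable for
sentences
\begin{equation}\label{eq:KS}
 \psi=\forall v_1\,\forall v_2\,\forall v_3\,\exists v_4\cdots\exists v_n\ \theta,
\end{equation}
where $\theta$ is quantifier-free, has no equality symbol, and contains only one nonlogical symbol, a binary relation
$E$.}

\begin{theorem}\label{thm:three}
For every wide $\I$, the $\exists\forall\exists$-theory and the $\forall\exists\forall$-theory of $(\I,\le)$ are
undecidable. In particular this holds for $\D_K$, $\D_C$ and $\D_{rK}$.
\end{theorem}
\begin{proof}
Negation reduces each fragment to the other. So it suffices to compute from a sentence $\psi$ as in \eqref{eq:KS} an
$\exists\forall\exists$ sentence $\psi^\circ$ that holds in $\I$ iff $\psi$ is satisfiable. We may assume that
negations occur in $\theta$ only in front of atomic formulas.

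Let $\lambda(x,y;\bar a)$ be $\exists z\,(x\le z\wedge y\le z\wedge\delta(z;\bar a))$. With parameters
$o,\bar a_0,\bar a_1,\bar a_=,\bar a_+,\bar a_-$, define a set $V$ of pairs and two binary relations on $V$ by
\begin{align*}
 (x,y)\in V&\iff x\not\le o\wedge y\not\le o\wedge\delta(x;\bar a_0)\wedge\delta(y;\bar a_1)\wedge\lambda(x,y;\bar a_=),\\
 (x,y)\,E^\pm\,(x',y')&\iff\lambda(x,y';\bar a_\pm).
\end{align*}
All three definitions are existential. Let $\psi^\circ$ say that there are parameters such that
\begin{enumerate}[label=(\roman*)]
\item $V$ is nonempty;
\item $E^+$ and $E^-$ are disjoint on $V$;
\item $\psi$ holds when its variables range over $V$, the literals $E(v,v')$ are read as $v\,E^+v'$, and the literals
$\neg E(v,v')$ are read as $v\,E^-v'$.
\end{enumerate}
Here (i) is existential, (ii) is universal and (iii) is $\forall\exists$. So $\psi^\circ$ has an
$\exists\forall\exists$ prenex form.

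If $\psi^\circ$ holds, then by (ii) the relation $E^-$ implies the negation of $E^+$. So $(V,E^+)$ is a model of
$\psi$.

Conversely, let $\psi$ be satisfiable. Since it has no equality symbol, it has a model $(\w,E)$. Fix an independent
array $\cc$ and put $o=0^\w$. Use Theorem~\ref{thm:down} to choose $\bar a_0$ for the family $\{\{2i\}:i\in\w\}$ and
$\bar a_1$ for the family $\{\{2i+1\}:i\in\w\}$. Choose $\bar a_=,\bar a_+,\bar a_-$ for the families
\[
 \mathcal F_R=\{\emptyset\}\cup\bigl\{\{2i,2j+1\}:(i,j)\in R\bigr\},
\]
where $R$ is equality, $E$ and the complement of $E$, respectively.

Suppose $x\le S(c_{2i})$ and $y\le S(c_{2j+1})$ are nonzero. By (I2) and Lemma~\ref{lem:sparse}(b), both lie below
$S(\cc_F)$ iff $\{2i,2j+1\}\subseteq F$. So, with the parameters for $\mathcal F_R$, the formula $\lambda(x,y)$ holds
iff $(i,j)\in R$. It follows that $V$ consists of the pairs of nonzero degrees $x\le S(c_{2i})$ and
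$y\le S(c_{2i+1})$ for some $i$. By (I2) this $i$ is unique, and every $i$ occurs. Under the resulting surjection
$V\to\w$, the relations $E^+$ and $E^-$ are the preimages of $E$ and of its complement. Hence (i)--(iii) hold.
\end{proof}

\begin{remark}
Obtaining three-quantifier undecidability from an existential interpretation with parameters is the method of Nies
\cite{Nies}. Only countably many parameters are used for all $\psi$ together. So by Lemma~\ref{lem:upper}(b) there is
a single light degree whose lower cone, a countable partial order, already has an undecidable
$\forall\exists\forall$-theory.
\end{remark}

\section{Countable relations}\label{sec:rel}

The degrees $S(c_i)$ of an independent array now serve as labels for arbitrary sparse degrees. The $i$-th degree is
encrypted by adding $c_i$ to it.

\begin{theorem}[Coding]\label{thm:rel}
For each $m\ge1$ there is a formula $\varphi_m(y_1,\dots,y_m;\bar r)$ with $2m+5$ parameters such that every nonempty
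countable $m$-ary relation on the sparse degrees is defined by $\varphi_m$, in every wide set, for suitable light
$\bar r$.
\end{theorem}
\begin{proof}
Write the relation as $\{(S(b^1_i),\dots,S(b^m_i)):i\in\w\}$, with repetitions allowed, for arrays
$\bb^1,\dots,\bb^m$. Given an array $\cc$, let $+$ be entrywise addition modulo $2$ and put
\[
 q_l=S(\bb^l),\qquad g_l=S(\bb^l+\cc),\qquad z_{l,i}=S(c_i)\sqcup g_l\qquad(1\le l\le m,\ i\in\w).
\]

\emph{Step 1: for almost every $\cc$ and all $l,i$,}
\begin{equation}\label{eq:pad}
 y\le q_l\ \text{ and }\ y\le z_{l,i}\quad\Longrightarrow\quad y\le S(b^l_i).
\end{equation}
The real $q_l$ does not depend on $\cc$ and has only countably many reals below it. So we may fix $l$, $i$ and
$y\le q_l$ with $y\not\le S(b^l_i)$. Let $\rr$ have the rows $\rho_i=c_i$ and $\rho_j=b^l_j+c_j$ for $j\ne i$. The map
$\cc\mapsto\rr$ preserves measure. For $s\ge i$, both $c_i\rest(s+2)$ and $(\bb^l+\cc)\rest(s+2)$ are computable from
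$b^l_i\rest(s+2)$ and $\rr\rest(s+2)$. So by Theorem~\ref{thm:rigid}(b) and Lemma~\ref{lem:upper}(a),
$y\le z_{l,i}$ implies
\[
 y[s]\lhd z_{l,i}[s+1]\lhd\bigl(S(b^l_i)[s+2],\rr\rest(s+2)\bigr).
\]
This event is null by Lemma~\ref{lem:absorb}.

Fix an independent $\cc$ that satisfies \eqref{eq:pad}, and a light upper bound $p$ of all the $z_{l,i}$.

\emph{Step 2: $S(b^l_i)$ is the greatest degree $y\le q_l$ with $\Open(S(c_i);p,g_l,y)$.} We have $S(b^l_i)\le q_l$ by
Lemma~\ref{lem:sparse}(b). Suppose $S(c_i),g_l\le z\le p$. Then $z$ is light, so
\[
 \bigl(c_i\rest s,\ (\bb^l+\cc)\rest s\bigr)\lhd z[s+1].
\]
For $s>i$ this pair computes $b^l_i\rest s$, and with two more bits it computes $S(b^l_i)[s+2]$. So $S(b^l_i)\le z$ by
Theorem~\ref{thm:rigid}(a). Thus $S(b^l_i)$ has the stated property. If $y\le q_l$ also has it, then taking
$z=z_{l,i}$ gives $y\le z_{l,i}$. So $y\le S(b^l_i)$ by \eqref{eq:pad}.

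\emph{Step 3: the formula.} Take $\bar a$ from Theorem~\ref{thm:down} for the family of all singletons. By (I2) the
degrees $S(c_i)$ are pairwise incomparable, so they are exactly the maximal solutions of $\delta(x;\bar a)$. Let
$\varphi_m$ say: there is a maximal solution $x$ of $\delta(x;\bar a)$ such that, for each $l$, the degree $y_l$ is
the greatest $y\le q_l$ with $\Open(x;p,g_l,y)$. Its parameters are $\bar a$, $p$, the $q_l$ and the $g_l$. By Step~2
it defines the given relation.
\end{proof}

\section{Second-order arithmetic}\label{sec:arith}

It remains to recognize, in a first-order way, the parameters that code a standard model. Arbitrary parameters may
code a model whose elements are far from light, so that Theorem~\ref{thm:rel} does not apply to them. We get around
this by passing to sparse degrees below those elements.

Work in a wide set $\I$. Call $M\subseteq\I$ \emph{disjoint} if its elements are nonzero and no two of them have a
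nonzero common lower bound. For parameters $\bar r$ from $\I$, put
\[
 M_{\bar r}=\{a\in M:\text{there is a nonzero }y\le a\text{ with }\varphi_1(y;\bar r)\}.
\]

\begin{lemma}\label{lem:subsets}
If $M$ is disjoint, then every countable $A\subseteq M$ equals $M_{\bar r}$ for some light $\bar r$.
\end{lemma}
\begin{proof}
Choose a real $a$ in each degree of $A$. By Theorem~\ref{thm:rel}, choose $\bar r$ so that $\varphi_1$ defines the set
consisting of the degrees of these $S(a)$ and the least degree, which is that of $S(0^\w)$. By
Lemma~\ref{lem:sparse}(c), each $S(a)$ is nonzero and below $a$. Since $M$ is disjoint, it is below no other element
of $M$.
\end{proof}

\begin{theorem}\label{thm:main}
For every wide $\I$, true second-order arithmetic is one-one reducible to the first-order theory of $(\I,\le)$. The
theories of $\D_K$, $\D_C$ and $\D_{rK}$ are computably isomorphic to true second-order arithmetic.
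\end{theorem}
\begin{proof}
Let $\bar u$ consist of one tuple of parameters for $\varphi_1$ and two for $\varphi_3$. These define a set $M$ and
two ternary relations. Call $\bar u$ \emph{correct} if the following hold.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item $M$ is disjoint.
\item The two relations are the graphs of operations $+$ and $\times$ on $M$ that make it the nonnegative part of a
discretely ordered ring, with $0$, $1$ and the order defined from $+$ and $\times$.
\item For all $\bar r$: if $M_{\bar r}$ contains the zero of $M$ and is closed under adding $1$, then $M_{\bar r}=M$.
\end{enumerate}
Condition (M2) is expressed by finitely many axioms, so correctness is a first-order property of $\bar u$.

\emph{Correct parameters exist.} Let $\cc$ be independent. By (I2) the sparse degrees $S(c_i)$ form an infinite
disjoint set. Transport addition and multiplication to it along $i\mapsto S(c_i)$, and apply Theorem~\ref{thm:rel} to
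the set and to the two graphs. Condition (M3) holds because this model is standard.

\emph{Correct parameters code the standard model.} By Lemma~\ref{lem:subsets}, the standard part of $M$, being
countable, is some $M_{\bar r}$. By (M3) it is all of $M$. By the same lemma, the sets $M_{\bar r}$ are then all the
subsets of $M$.

For a sentence $\psi$ of second-order arithmetic, let $\psi^\sharp$ say that for every correct $\bar u$ the sentence
$\psi$ holds when number variables range over $M$ and set variables over the sets $M_{\bar r}$. Then $\psi$ is true
iff $\I\models\psi^\sharp$. The translation is computable and can be made injective by padding.

In the other direction, each of the three reducibilities is an arithmetical relation between reals. So a sentence
about $\D$ translates into second-order arithmetic by quantifying over reals and reading equality as mutual
reducibility, as noted in \cite[Remark~15.4]{W}. We thus have one-one reductions both ways, and Myhill's isomorphism
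theorem completes the proof.
\end{proof}

Incompatibility is definable from the order, so adding it to the language does not change the conclusion.

\begin{corollary}\label{cor:cone}
Suppose $K(x\rest n)\ge2\log n-O(1)$; for instance, let $x$ be Martin-L\"of random. Then the
$\forall\exists\forall$-theory of the $K$-degrees below $x$ is undecidable, and true second-order arithmetic is
one-one reducible to their full theory.
\end{corollary}
\begin{proof}
By \eqref{eq:light}, every light $y$ has $K(y\rest n)\le2\log n+O(1)$. So the lower cone of $x$ is wide, and
Theorems~\ref{thm:three} and~\ref{thm:main} apply.
\end{proof}

\section{Open questions}\label{sec:open}

By \cite{W} and Theorem~\ref{thm:three}, only one level of the theory of $(\D_K,\le)$ remains between the decidable
and the undecidable.

\begin{question}[{\cite[(S2)]{W}}]
Is the $\forall\exists$-theory of $(\D_K,\le)$ decidable? Is it decidable with a symbol for incompatibility?
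\end{question}
The nonexistence of a minimal $K$-degree is one of the sentences in this fragment, and our methods do not determine
its truth value.

\begin{question}
Is every countable relation on the light degrees definable with parameters? Is the set of light degrees definable?
\end{question}
Theorem~\ref{thm:rel} answers the second question of \cite[(P6)]{W} for antichains of sparse degrees. Its proof needs
the coded reals to be steady, in order to absorb the shift of one level in Theorem~\ref{thm:rigid}.

Finally, Theorem~\ref{thm:main} shows that the theories of $\D_K$ and $\D_C$ have the same complexity. Whether they
are equal \cite[Question~15.3]{W} remains open.

\end{document}
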